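\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gr}{\Gamma_{\varrho}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\title{Eigenvalue bounds from the cosmological constant\\
in supersymmetric AdS vacua, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

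\begin{document}
\maketitle

\begin{abstract}
Using a bilinear in the Killing spinors, we prove that every smooth
supersymmetric $\AdS_d$ compactification of eleven-dimensional supergravity
($d\ge4$) or type IIB supergravity ($d\ge5$) is of Freund--Rubin type or has a
spin-2 Kaluza--Klein mode with $m^2L^2=2(d+1)$, respectively $3(d+2)$. The
lowest mass is also bounded in one dimension less, if the internal space has
$b_1=0$. To treat Freund--Rubin vacua, we bound from below the diameter of all
Sasaki--Einstein manifolds of a given dimension. This is the Sasaki--Einstein
case of a conjecture of Collins, Jafferis, Vafa, Xu and Yau. An eigenvalue
estimate in negative effective dimension then gives $m_j^2\le Cj^2|\Lambda|$
with a universal constant. As a physical application, smooth supersymmetric
vacua of these two theories with $d\ge4$ cannot be scale separated, with two
possible exceptions: $\cN=1$ Freund--Rubin vacua on nearly parallel
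$G_2$-manifolds, and type IIB $\AdS_4$ vacua with $b_1>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The masses $0=m_0<m_1\le m_2\le\dots$ of the spin-2 fields in a gravity
compactification are the square roots of the eigenvalues of a weighted Laplacian
on the internal space $M$ \cite{CEHS,BE}. Upper bounds on them can therefore be
sought by comparison geometry. De Luca, De Ponti, Mondino and Tomasiello
\cite{DDMT} extended Cheng's theorem \cite{Cheng} to metric measure spaces, and
deduced a bound on $m_j$ in terms of three quantities: the cosmological constant
$\Lambda$, the diameter of $M$, and the supremum of the gradient of the warp
function.

The problem of \emph{scale separation} asks whether the last two quantities can
be removed, that is, whether $m_1^2/|\Lambda|$ is bounded. The strong AdS
distance conjecture of L\"ust, Palti and Vafa \cite{LPV} predicts that
supersymmetric vacua always have a tower of states with masses of order
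$|\Lambda|^{1/2}$. Our main result establishes this for most smooth vacua of
eleven-dimensional and type IIB supergravity. Precise definitions are in
Section~\ref{sec:prel}.

\begin{theorem}\label{th:main}
There is a universal constant $C$ with the following property. Consider a smooth
supersymmetric $\AdS_d$ vacuum with closed internal space $M$, in one of these
classes:
\begin{enumerate}
\item eleven-dimensional supergravity with $d\ge4$, excluding the $\cN=1$
Freund--Rubin vacua $\AdS_4\times M$ on nearly parallel $G_2$-manifolds;
\item type IIB supergravity with $d\ge5$;
\item eleven-dimensional supergravity with $d=3$, or type IIB supergravity with
$d=4$, provided that $b_1(M)=0$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
m_j^2\le C\,j^2\,|\Lambda|\qquad\text{for every }j\ge1 .
\end{equation}
\end{theorem}

The constant does not depend on the diameter, the warping or the fluxes. The
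proof combines three results. The first treats all vacua that are not of
Freund--Rubin type, and in most cases it gives a mass exactly. Let $L$ be the AdS
radius, and set $q=3$ in eleven dimensions and $q=4$ in type IIB.

\begin{theorem}\label{th:mass}
Consider a smooth supersymmetric $\AdS_d$ vacuum with closed internal space $M$.
\begin{enumerate}
\item If $d\ge q+1$, at least one of the following holds.
\begin{enumerate}
\item There is a spin-2 mode with $m^2L^2=(q-1)(d+q-2)$.
\item The vacuum is of Freund--Rubin type. In eleven dimensions $M$ is a nearly
parallel $G_2$-manifold, and it is Sasaki--Einstein if $\cN\ge2$. In type IIB,
$M$ is a Sasaki--Einstein five-manifold.
\end{enumerate}
\item If $d=q$ and $b_1(M)=0$, then $m_1^2L^2<6(q-1)^2$.
\end{enumerate}
\end{theorem}

The second result concerns the Freund--Rubin alternative. Collins, Jafferis,
Vafa, Xu and Yau \cite[Conjecture 1]{CJVXY} conjectured a lower bound, depending
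only on $n$, for the diameter of an Einstein $n$-manifold with $\Ric=(n-1)g$.
Among Sasaki--Einstein manifolds, they verified it for Brieskorn--Pham links and
for the links of regular and of toric Calabi--Yau threefold singularities. We
prove it for all of them, including the irregular ones.

\begin{theorem}\label{th:SE}
For every $k\ge2$ there is $c_k>0$ such that every closed connected
Sasaki--Einstein manifold of dimension $2k-1$, with $\Ric=(2k-2)g$, has diameter
at least $c_k$. In particular its Laplace eigenvalues satisfy
$\lambda_j\le C_kj^2$.
\end{theorem}

The third result passes from one light mode to a whole tower. It holds in
negative effective dimension, where the field equations give a curvature bound
that does not involve the warping \cite{DDMT2}. The lack of such upper bounds for
$N<0$ is the reason why the gradient of the warping enters in \cite{DDMT}.

\begin{theorem}\label{th:tower}
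Let $(M^n,g,\ee^f\mathrm{vol}_g)$ be a closed connected weighted manifold with
\begin{equation}\label{eq:RicN}
\Ric-\nabla^2f+\frac{\dd f\otimes\dd f}{n-N}\ge -Kg
\end{equation}
for some $N\le0$ and $K\ge0$. Then the eigenvalues of its weighted Laplacian
satisfy $\lambda_j\le10^6(j+1)^2\max\{\lambda_1,K\}$ for every $j\ge1$.
\end{theorem}

These theorems are proved in Section~\ref{sec:proof}, where we also extend the
exact mass formula to a class of singular spaces. Section~\ref{sec:phys} gives
the physical applications and describes the cases that remain open.

We close with the nearest earlier work. The no-go argument of \cite{GSVW} assumes
that the Kaluza--Klein scale is tied to the internal curvature, and the arguments
of \cite{CD,MRV} for extended supersymmetry rest on swampland conjectures. The
bilinear used in Theorem~\ref{th:mass} and the formula for its gradient are
familiar from the classification of supersymmetric solutions
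\cite{MS,GMSW1,GMSW2,GMPS}, and the formula for its Laplacian is implicit in the
local equations of some of those classes. Explicit spin-2 modes common to a whole
class were found for $\AdS_6$ vacua in \cite{GUV} and for half-maximal $\AdS_5$
vacua in \cite{CGU}. What we add is that one computation produces such a mode for
any amount of supersymmetry, and that the mode vanishes only in Freund--Rubin
vacua. For Theorem~\ref{th:SE} we follow \cite{CJVXY} in looking for a
holomorphic function of low degree on the cone; its existence comes from a deep
theorem of Birkar \cite{Birkar}. For $N=\infty$ and $K=0$, the estimate of
Theorem~\ref{th:tower} is due to Liu \cite{Liu}; see \cite{TZ} for sharp
constants when $j=2,3$ on convex domains. Our proof cuts an eigenfunction into
slabs as in \cite{KLLOT,Liu}. In place of Buser's inequality it uses a quartic
inequality in the spirit of the sum rules of \cite{BH}.

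\section{Preliminaries}\label{sec:prel}

\subsection{Vacua and spin-2 masses}

An \emph{$\AdS_d$ vacuum} is a smooth solution of the field equations in
dimension $D=d+n$ whose fields are invariant under the AdS isometry algebra. Its
metric is
\[
g_D=\ee^{2A}(g_d+g),\qquad \Ric(g_d)=\Lambda g_d,\qquad \Lambda=-(d-1)/L^2 ,
\]
where $(M^n,g)$ is a connected spin manifold and $A\in C^\infty(M)$. We take $M$
closed, except in Section~\ref{sec:cons}. The vacuum is \emph{supersymmetric} if
it has a nonzero Killing spinor. Put
\[
f=(D-2)A,\qquad \mm=\ee^f\mathrm{vol}_g,\qquad
\dv_fZ=\ee^{-f}\dv(\ee^fZ),\qquad \Delta_f=\dv_f\nabla .
\]
The numbers $m_j^2$ are the eigenvalues of $-\Delta_f$. Integrals and $L^2$ norms
are taken with respect to $\mm$. By shifting $A$ we assume $L=1$.

Forms act on spinors by Clifford multiplication, with $X\cdot X=|X|^2$ and
$X\cdot\alpha=X\wedge\alpha+\iota_X\alpha$. Wedge products of orthonormal
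spacelike covectors have norm one. The gamma matrices are real, and the spacelike
ones are symmetric.

In \emph{eleven dimensions} there is a closed four-form $F$. The Einstein
equation and the equation for a real Killing spinor $\varepsilon$ are \cite{GP}
\begin{gather}
\Ric_D(X,X)=\tfrac12|\iota_XF|^2-\tfrac16|F|^2|X|^2,\label{eq:E11}\\
\nabla_X\varepsilon+\tfrac1{12}(X\wedge F-2\iota_XF)\,\varepsilon=0 .
\label{eq:K11}
\end{gather}
In \emph{type IIB} there are a complex three-form $G$, a self-dual five-form $F$
with $\dd F$ proportional to $G\wedge\bar G$, and the axio-dilaton $\tau$. The
latter is a smooth map to the hyperbolic plane, harmonic if $G\equiv0$. Its
differential is described by a complex one-form $P$, and it pulls back a $U(1)$
connection, which we include in $\nabla$. For a complex Weyl spinor $\varepsilon$
the equations are \cite{GMSW2}
\begin{gather}
\Ric_D(X,X)=2|P(X)|^2+\tfrac14|\iota_XF|^2+\tfrac12|\iota_XG|^2
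-\tfrac18|G|^2|X|^2,\label{eq:E10}\\
\nabla_X\varepsilon-\tfrac1{16}(X\wedge G-3\iota_XG)\,\bar\varepsilon
+\tfrac i{16}F\cdot X\cdot\varepsilon=0,\qquad
4P\bar\varepsilon+G\varepsilon=0 .\label{eq:K10}
\end{gather}
In both theories $D=14-q$. We always assume $d\ge q$.

By AdS invariance, the part of $F$ with external legs is
$F_{\rm el}=\mathrm{vol}_d\wedge\beta$. Here $\beta$ is a closed form on $M$ of
degree $q+1-d$, and $\beta=0$ if $d>q+1$. The rest of $F$, denoted $F_{\rm int}$,
is a form on $M$, as are $G$ and $P$. In type IIB, $F_{\rm int}=*F_{\rm el}$.

From now on, norms, connections and Clifford products refer to the product metric
$g_d+g$. We define two real-linear operators on spinors by
\begin{equation}\label{eq:HE}
\begin{aligned}
&\cH\epsilon=\tfrac16\ee^{-3A}F_{\rm int}\,\epsilon, &
&\cE\epsilon=-\tfrac13\ee^{-3A}F_{\rm el}\,\epsilon &&(D=11),\\
&\cH\epsilon=-\tfrac18\ee^{-2A}G\,\bar\epsilon, &
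&\cE\epsilon=\tfrac i4\ee^{-4A}F_{\rm el}\,\epsilon &&(\text{IIB}).
\end{aligned}
\end{equation}
The operations $\iota_X$ and $X\wedge$ on $\cH$ and $\cE$ act on the underlying
forms. The form underlying $\cH$ has degree $12/q$, and we write $|\cH|$ for its
norm. A vacuum is \emph{of Freund--Rubin type} if $d=q+1$, $\cH=0$, and $A$ (and
$\tau$, in type IIB) is constant.

The external and internal blocks of $\Ric_D$ are
\[
(\Lambda-\Delta_fA)\,g_d\qquad\text{and}\qquad
\Ric-\nabla^2f+\frac{\dd f\otimes\dd f}{D-2}-(\Delta_fA)\,g .
\]
The external components of \eqref{eq:E11} and \eqref{eq:E10} therefore read
\begin{equation}\label{eq:warp}
\Delta_fA=1-d+\tfrac1q\,\ee^{-2qA}|\beta|^2+2q|\cH|^2 .
\end{equation}
Both Einstein equations give $\Ric_D(V,V)\ge0$ for null $V$. Take for $V$ the sum
of an external timelike and an internal unit vector. This shows that
\eqref{eq:RicN} holds with $N=2-d$ and $K=|\Lambda|$, which is the Reduced Energy
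Condition of \cite{DT,DDMT2}.

\subsection{Reduction of the Killing spinor equations}

The conformal factor $\ee^{2A}$ adds $\frac12(X\cdot\dd A-X(A))$ to the spin
connection. In type IIB, self-duality gives
$F\cdot X\cdot\varepsilon=2F_{\rm el}\cdot X\cdot\varepsilon
=2(\iota_XF_{\rm el}-X\wedge F_{\rm el})\varepsilon$. So, with
$\varepsilon=\ee^{A/2}\hat\varepsilon$, the differential equations in
\eqref{eq:K11} and \eqref{eq:K10} take the common form
\begin{equation}\label{eq:KSE}
\nabla_X\hat\varepsilon+\tfrac12X(\dd A+\cH+\cE)\hat\varepsilon
=\tfrac q2(\iota_X\cH)\hat\varepsilon+\tfrac q4(X\wedge\cE)\hat\varepsilon .
\end{equation}
The right-hand side vanishes when $X$ is external.

Use Poincar\'e coordinates
$g_d=\dd\varrho^2+\ee^{2\varrho}\eta_{ij}\dd x^i\dd x^j$, where
$0\le i,j\le d-2$. The translations $\partial_i$ act on the finite-dimensional
space of Killing spinors by commuting operators. These are nilpotent, because
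conjugation by a dilatation rescales them. Hence there is a nonzero Killing
spinor that does not depend on $x$ in the frame
$(\dd\varrho,\ee^\varrho\dd x^i)$. For the unit vectors $e_i$ of this frame we
have $\nabla_{e_i}=e_i+\frac12\Gamma_i\Gr$. Taking $X=e_i$, then
$X=\partial_\varrho$, and then $X\in TM$ in \eqref{eq:KSE}, we find
$\hat\varepsilon=\ee^{\varrho/2}\epsilon$, where $\epsilon$ depends only on the
point of $M$ and solves
\begin{gather}
(\Gr+\dd A+\cH+\cE)\,\epsilon=0,\label{eq:A}\\
\nabla_X\epsilon=\tfrac12X\Gr\,\epsilon+\tfrac q2(\iota_X\cH)\,\epsilon
+\tfrac q4(X\wedge\cE)\,\epsilon\qquad(X\in TM).\label{eq:D}
\end{gather}
In type IIB we have in addition
\begin{equation}\label{eq:dil}
\ee^{-2A}G\epsilon=-4P\bar\epsilon .
\end{equation}

The involution $\Gamma_0\Gamma_1$ commutes with this system. Fix one of its
eigenspaces that contains a nonzero solution, and let $\cS$ be the real vector
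space of solutions in it. For $d=4$, the number $\cN$ of supersymmetries is half
the number of real Poincar\'e supercharges, that is, of solutions of the system.
In this case $\Gamma_1\Gamma_2$ exchanges the two eigenspaces, so $\dim\cS=\cN$.

\subsection{Spinor algebra}

The chosen eigenspace is a $16$-dimensional Clifford module, complexified in
type IIB, for the Euclidean bundle of rank $D-2$
\[
W=W_0\oplus\R\partial_\varrho\oplus TM,\qquad
W_0=\operatorname{span}(e_2,\dots,e_{d-2}).
\]
In type IIB, $\epsilon$ is a Weyl spinor of $W$. Set
\[
T=1\quad(D=11),\qquad T=i\Gamma_2\quad(\text{IIB}).
\]
With $b=\pm\frac1q\ee^{-qA}\beta$ for a suitable constant sign, the operator
$\cE$ becomes
\begin{equation}\label{eq:Eform}
\cE=T\Gr\,b\quad(d=q),\qquad \cE=b\,T\Gamma_{d-2}\Gr\quad(d=q+1),\qquad
\cE=0\quad(d>q+1).
\end{equation}
Here $b$ is a one-form in the first case and a function in the second.

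We use the real inner product
$\langle\epsilon,\epsilon'\rangle=\operatorname{Re}\bar\epsilon^{\,t}\epsilon'$,
and write $[O]=\langle\epsilon,O\epsilon\rangle$. This vanishes when $O$ is skew.
All the cancellations below come from the following rules.
\begin{itemize}
\item A real $k$-form on $W$ acts symmetrically if $k\equiv0,1$ mod $4$, and is
skew if $k\equiv2,3$ mod $4$.
\item In type IIB, multiplication by $i$ is skew, and the maps
$\epsilon\mapsto z\bar\epsilon$ with $z\in\mathbb C$ are symmetric. Both commute
with real forms.
\end{itemize}
In particular $T\Gr$, and $T\Gamma_m$ for $e_m\in TM$, are symmetric.

We also need two classical facts \cite{Harvey}. First, $\mathrm{Spin}(9)$ acts
transitively on the unit sphere of $\R^{16}$. Second, a nonzero complex Weyl
spinor of $\R^8$ with $\epsilon^t\epsilon=0$ is \emph{pure}: there is a unique
orthogonal complex structure $J$ on $\R^8$ such that $(w+iJw)\cdot\epsilon=0$ for
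all $w\in\R^8$.

\begin{lemma}\label{lem:alg}
Every $\epsilon\in\cS$ has constant norm. If $|\epsilon|=1$, then
$v=\sum_a[T\Gamma_a]\,e_a\in W$ is a unit vector and
$T\Gamma_v\epsilon=\epsilon$. In type IIB, $\epsilon$ is pure and $v=-Je_2$.
\end{lemma}

\begin{proof}
The operator $X\Gr$ in \eqref{eq:D} is a two-form. In eleven dimensions,
$\iota_X\cH$ and $X\wedge\cE$ are three-forms. In type IIB, the first is a
two-form composed with conjugation and the second is $i$ times a four-form. All
these operators are skew, so $|\epsilon|$ is constant.

In eleven dimensions, transitivity shows that $\Gamma_{v'}\epsilon=\epsilon$ for
some unit vector $v'\in W$. If $w\perp v'$, then $\Gamma_w$ anticommutes with
$\Gamma_{v'}$, so $[\Gamma_w]=0$. Hence $v=v'$.

In type IIB, multiply \eqref{eq:A} on the left by $\epsilon^t\Gr$. The matrices
$\Gr\,\dd A$ and $\Gr\cE$ are multiples of two-forms, so they are antisymmetric
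and drop out. The four-form $\Gr G$ is a symmetric matrix. Using \eqref{eq:dil}
we get
\[
\epsilon^t\epsilon=\tfrac18\ee^{-2A}\epsilon^t\Gr G\bar\epsilon
=\tfrac18\ee^{-2A}\bar\epsilon^{\,t}\Gr G\epsilon
=-\tfrac12\bar\epsilon^{\,t}\Gr P\bar\epsilon=0 .
\]
So $\epsilon$ is pure, and $T\Gamma_{v'}\epsilon=\epsilon$ for $v'=-Je_2$. We
have $[T\Gamma_2]=[i]=0$. If $w\perp e_2,v'$, then $T\Gamma_w$ anticommutes with
$T\Gamma_{v'}$, so $[T\Gamma_w]=0$. Again $v=v'$.
\end{proof}

\subsection{Sasaki--Einstein manifolds and complements}

A closed manifold $(M^{2k-1},g)$ is \emph{Sasaki--Einstein} if the cone
$Y=(0,\infty)\times M$, with metric $\dd R^2+R^2g$, is Ricci-flat and K\"ahler.
Then $\Ric=(2k-2)g$, so $\pi_1(M)$ is finite. The Reeb field
$\xi=J(R\partial_R)$ is holomorphic and Killing. We write $\eta$ for the contact
form, with $\eta(\xi)=1$. The closure of the flow of $\xi$ is a torus $\mathbb T$
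of holomorphic isometries of $Y$ that preserve $R$. See \cite{BG} for these
facts.

We use the following special case of the boundedness of complements.

\begin{theorem}[Birkar {\cite[Theorem 1.7]{Birkar}}]\label{th:Birkar}
For every $k\ge2$ there is a positive integer $\ell=\ell(k)$ with the following
property. Let $(X,B)$ be a projective klt pair of dimension $k-1$, with
$-(K_X+B)$ ample and the coefficients of $B$ in $\{1-1/m:m\in\mathbb N\}$. Then
there is $B^+\ge B$ such that $\ell B^+$ is integral and $\ell(K_X+B^+)\sim0$.
\end{theorem}

\section{Proof of the mass bound}\label{sec:proof}

\subsection{A spin-2 mode built from the Killing spinor}

For $\epsilon\in\cS$ with $|\epsilon|=1$, define a function and a one-form on $M$
by
\begin{equation}\label{eq:yZ}
y=\ee^{qA}[T\Gr],\qquad Z_m=\ee^{qA}[T\Gamma_m].
\end{equation}

\begin{proposition}\label{prop:id}
We have
\begin{equation}\label{eq:grad}
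\dd y=(q-1)Z\quad\text{if }d>q,\qquad \dd y=(q-1)Z\pm\beta\quad\text{if }d=q,
\end{equation}
and in both cases
\begin{equation}\label{eq:div}
\dv_fZ=-(d+q-2)\,y .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The gradient of $y$.\\
Since $T\Gr$ is symmetric and parallel on $M$, \eqref{eq:D} gives
\[
\partial_m[T\Gr]=-[T\Gamma_m]+q\,[T\Gr\,\iota_m\cH]
+\tfrac q2[T\Gr(e_m\wedge\cE)] .
\]
Apply $T\Gr\Gamma_m$ to \eqref{eq:A} and take the inner product with $\epsilon$.
Two kinds of terms drop out because they are skew. The first is
$T\Gr(e_m\wedge\dd A)$, which is a three-form in eleven dimensions and $i$ times
a four-form in type IIB. The second is $T\Gr(e_m\wedge\cH)$, which is a six-form,
composed with conjugation in type IIB. We are left with
\[
-[T\Gamma_m]+\partial_mA\,[T\Gr]+[T\Gr\,\iota_m\cH]+[T\Gr\Gamma_m\cE]=0 .
\]
Eliminating the term with $\cH$ from the two identities, we obtain
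\begin{equation}\label{eq:step1}
\ee^{-qA}\partial_my=(q-1)[T\Gamma_m]-q\,[T\Gr\Gamma_m\cE]
+\tfrac q2[T\Gr(e_m\wedge\cE)] .
\end{equation}
Now use \eqref{eq:Eform}. If $d=q+1$, both operators containing $\cE$ equal
$\pm b\,\Gamma_m\Gamma_{d-2}$, which is skew. If $d=q$, they equal
$\pm\Gamma_m\cdot b$ and $\pm e_m\wedge b$, whose brackets are $\pm b_m$ and $0$.
This proves \eqref{eq:grad}.

\smallskip
\textbf{Step 2.} The divergence of $Z$.\\
We have $\sum_m\Gamma_m\,\iota_m\cH=(12/q)\cH$, and
$\sum_m\Gamma_m(e_m\wedge\cE)$ is a constant multiple of $\cE$. So \eqref{eq:D}
and then \eqref{eq:A} give, for some constants $c,c'$,
\[
\sum_m\Gamma_m\nabla_m\epsilon=\big(\tfrac n2\Gr+6\cH+c\,\cE\big)\epsilon
=\big((\tfrac n2-6)\Gr-6\,\dd A+c'\cE\big)\epsilon .
\]
By \eqref{eq:Eform}, $T\cE$ is a real two-form, so $[T\cE]=0$. Therefore
\[
\sum_m\nabla_m[T\Gamma_m]
=2\Big\langle\epsilon,T\sum_m\Gamma_m\nabla_m\epsilon\Big\rangle
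=-(12-n)[T\Gr]-12\sum_m\partial_mA\,[T\Gamma_m] .
\]
Since $D=14-q$, we have $f+qA=12A$ and $12-n=d+q-2$. This is \eqref{eq:div}.
\end{proof}

For $d>q$ the two identities combine into
\begin{equation}\label{eq:eig}
-\Delta_fy=(q-1)(d+q-2)\,y .
\end{equation}
It remains to find out when $y$ vanishes. The answer is local.

\begin{proposition}\label{prop:vanish}
Suppose that $d\ge q+1$ and $y\equiv0$. Then $d=q+1$, $A$ is constant, $\cH=0$,
and
\begin{equation}\label{eq:cone}
\cE\epsilon=-\Gr\epsilon,\qquad
\nabla_X\epsilon+\tfrac{q-2}4X\Gr\,\epsilon=0\quad(X\in TM).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:grad} we also have $Z\equiv0$. So the unit vector $v$ of
Lemma~\ref{lem:alg} lies in $W_0$ at every point. The operator $\Pi=T\Gamma_v$ is
an involution fixing $\epsilon$. In eleven dimensions it commutes with $\cH$ and
anticommutes with $\Gr$, $\dd A$ and $\cE$. In type IIB it anticommutes with the
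antilinear operator $\cH$ and commutes with the other three. In both cases
$\cH\epsilon$ and $(\Gr+\dd A+\cE)\epsilon$ lie in opposite eigenspaces of $\Pi$.
Hence \eqref{eq:A} forces
\[
(\Gr+\dd A+\cE)\,\epsilon=0 .
\]
If $d>q+1$ this is impossible, since $\cE=0$ and $(\Gr+\dd A)^2=1+|\dd A|^2$.

So $d=q+1$, and $v=\pm e_{d-2}$; in type IIB this uses $v\perp e_2$. By
\eqref{eq:Eform}, $\cE\epsilon=\pm b\,\Gr\epsilon$. The last display then gives
$(1\pm b)^2+|\dd A|^2=0$. Thus $A$ is constant, $\cE\epsilon=-\Gr\epsilon$, and
$\ee^{-qA}|\beta|=q$. Equation \eqref{eq:warp} becomes $0=-q+q+2q|\cH|^2$, so
$\cH=0$. Finally $X\wedge\cE=X\cdot\cE$ when $d=q+1$, so \eqref{eq:D} reduces to
\eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mass}]
\textbf{Case $d\ge q+1$.} If $y\not\equiv0$ for some $\epsilon\in\cS$, then
\eqref{eq:eig} gives (a). Otherwise Proposition~\ref{prop:vanish} applies to
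every $\epsilon\in\cS$.

In type IIB we then have $G=0$ and $A$ constant, so $\tau$ is a harmonic map from
the closed manifold $M$ to the hyperbolic plane. It is constant, by the maximum
principle applied to the squared distance from a point. So in both theories the
vacuum is of Freund--Rubin type.

Identify $\R\partial_\varrho\oplus TM$ with the tangent bundle of the cone over
$(M,\frac{(q-2)^2}4g)$. The second equation in \eqref{eq:cone} says that
$\epsilon$, extended to be constant in the radial direction, is parallel on this
cone. In particular the cone is Ricci-flat.

In type IIB, the complex structure $J$ of the pure spinor $\epsilon$ is therefore
parallel. It preserves $W_0$, because $Je_2=\pm e_3$. So it makes the cone
K\"ahler, and $M$ is Sasaki--Einstein.

In eleven dimensions, a parallel spinor on the cone is what defines a nearly
parallel $G_2$-manifold. The first equation in \eqref{eq:cone} reads
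$b\,\Gamma_2\epsilon=\epsilon$, and $\pm\Gamma_2$ is the chirality operator of
the cone. So all elements of $\cS$ have the same chirality. If $\cN\ge2$, choose
orthonormal $\epsilon_1,\epsilon_2\in\cS$. Then $\epsilon_1+i\epsilon_2$ is a
parallel pure spinor, the cone is K\"ahler, and $M$ is Sasaki--Einstein.

\smallskip
\textbf{Case $d=q$.} Put $p=q-1\ge2$, and fix $\epsilon\in\cS$ of norm one. In
eleven dimensions $W_0=0$. In type IIB, $W_0=\R e_2$ and $v\perp e_2$. So in both
cases $v\in\R\partial_\varrho\oplus TM$, and Lemma~\ref{lem:alg} gives
\begin{equation}\label{eq:pyth}
y^2+|Z|^2=\ee^{2qA}.
\end{equation}
Multiply \eqref{eq:warp} by $\ee^{2qA}$ and integrate. Since
$\int\ee^{2qA}\Delta_fA\,\dd\mm\le0$, we find
\begin{equation}\label{eq:beta}
\|\beta\|^2\le p(p+1)\big(\|y\|^2+\|Z\|^2\big).
\end{equation}
By \eqref{eq:grad} the form $Z$ is closed. As $b_1(M)=0$, we can write
$Z=\dd w$ with $\int w\,\dd\mm=0$. Equation \eqref{eq:div} becomes
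$-\Delta_fw=2py$. Hence $\int y\,\dd\mm=0$ and
\[
\|Z\|^2=2p\int wy\,\dd\mm\le\frac{2p}{m_1}\|y\|\,\|Z\|,
\qquad\text{so}\qquad \|Z\|\le\frac{2p}{m_1}\|y\| .
\]
Together with \eqref{eq:pyth}, this shows that $y\not\equiv0$. Now
$m_1\|y\|\le\|\dd y\|\le p\|Z\|+\|\beta\|$, and \eqref{eq:beta} yields
\[
m_1\le\frac{2p^2}{m_1}+\sqrt{p(p+1)\Big(1+\frac{4p^2}{m_1^2}\Big)} .
\]
If $m_1^2\ge6p^2$, the right-hand side is at most
$p\,(2/\sqrt6+\sqrt{5/2})<p\sqrt6\le m_1$. This is a contradiction.
\end{proof}

\subsection{The diameter of Sasaki--Einstein manifolds}

\begin{proof}[Proof of Theorem \ref{th:SE}]
Let $\tilde M$ be the universal cover of $M$, which is compact, and let
$\tilde Y$ be its cone. The canonical bundle of $Y$ is flat, so $\tilde Y$ has a
parallel holomorphic volume form $\Omega$ of unit norm. Each $\zeta$ in the Lie
algebra $\mathfrak t$ of $\mathbb T$ is holomorphic and Killing. Hence there is a
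linear map $a:\mathfrak t\to\R$ such that
\[
\mathcal L_\zeta\Omega=i\,a(\zeta)\,\Omega,\qquad
\mathcal L_{-J\zeta}\Omega=a(\zeta)\,\Omega .
\]
Since $-J\xi=R\partial_R$, we have $a(\xi)=k$. Note also that
$(-J\zeta)\log R=\eta(\zeta)$.

\smallskip
\textbf{Step 1.} A Fano orbifold.\\
Choose a rational element $\xi'\in\mathfrak t$ so close to $\xi$ that
\begin{equation}\label{eq:xi}
0<a(\xi')\le2k\min_M\eta(\xi').
\end{equation}
The fields $\xi'$ and $-J\xi'$ generate an effective holomorphic
$\mathbb C^*$-action on $Y$. As $\eta(\xi')>0$, it is proper and has finite
stabilizers. The quotient $\mathcal X$ is a compact complex orbifold of dimension
$k-1$. Taking the wedge product with the generator of the action identifies the
pullback of $K_{\mathcal X}^{-1}$ with $K_Y^{-1}$, equivariantly. So sections of
$K_{\mathcal X}^{-\ell}$ are the same as $\mathbb C^*$-invariant sections of
$K_Y^{-\ell}$.

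Let $R'$ be the function equal to $1$ on $M=\{R=1\}$ with $(-J\xi')\log R'=1$.
The form $i\partial\bar\partial\log R'$ descends to $\mathcal X$. It is positive
there, because on the contact distribution it is a positive multiple of the Levi
form of $M$. If $s$ is a local nonvanishing invariant holomorphic section of
$K_Y^{-1}$, then $\log|s|$ is pluriharmonic and $|s|^2(R')^{-2a(\xi')}$ is
invariant. This expression defines a Hermitian metric on $K_{\mathcal X}^{-1}$
with curvature $2a(\xi')\,i\partial\bar\partial\log R'>0$.

By the Kodaira--Baily embedding theorem \cite{BG}, the space underlying
$\mathcal X$ is a projective variety $X$. Let $B=\sum(1-1/m_i)D_i$ be the branch
divisor. Then $-(K_X+B)$ is ample. The pair $(X,B)$ is klt, since it is locally a
finite quotient of a smooth variety.

\smallskip
\textbf{Step 2.} A holomorphic function of bounded degree.\\
Theorem~\ref{th:Birkar} gives a nonzero section of $-\ell K_X$ with divisor
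$\ell B^+\ge\ell B$. At a general point of $D_i$, an orbifold chart has the form
$t=z^{m_i}$ in the normal direction. There, $t^c\,\partial_t^{\otimes\ell}$ is a
constant multiple of $z^{m_ic-\ell(m_i-1)}\partial_z^{\otimes\ell}$, which is
holomorphic if $c\ge\ell(1-1/m_i)$. By Hartogs' theorem, we get a nonzero
holomorphic section of $K_{\mathcal X}^{-\ell}$.

The torus $\mathbb T$ acts on the finite-dimensional space
$H^0(\mathcal X,K_{\mathcal X}^{-\ell})\ne0$. Let $s$ be a weight vector, viewed
as a section of $K_Y^{-\ell}$, and put $\Phi=s(\Omega^{\otimes\ell})$. This is a
nonzero holomorphic function on $\tilde Y$, and $|\Phi|=|s|$ is defined on $Y$.
There is a linear map $w:\mathfrak t\to\R$ with
\[
(-J\zeta)\Phi=w(\zeta)\,\Phi\quad(\zeta\in\mathfrak t),\qquad
w(\xi')=\ell\,a(\xi').
\]
In particular $\Phi$ is homogeneous in $R$, of degree $\delta=w(\xi)$. Let $x_0$
be a maximum point of $|\Phi|$ on $M$. The field $-J\xi'$ is the sum of
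$\eta(\xi')R\partial_R$ and a field tangent to $M$. Applying it to $\log|\Phi|$
at $x_0$ gives $\ell\,a(\xi')=\eta(\xi')(x_0)\,\delta$. By \eqref{eq:xi},
\[
0<\delta\le2k\ell .
\]

\smallskip
\textbf{Step 3.} Conclusion.\\
The function $|\Phi|$ vanishes at some $x_1\in M$. Otherwise $\log|\Phi|$ would
be harmonic on $Y$. This would give $\Delta_M\log|\Phi|=-(2k-2)\delta\neq0$,
which is impossible on a closed manifold.

Normalize $\Phi$ to equal $1$ at a lift of $x_0$, and let
$u=\operatorname{Re}\Phi|_{\tilde M}$. Then $|u|\le1$ and $-\Delta u=\lambda u$,
with $\lambda=\delta(\delta+2k-2)$. Since $\Ric\ge0$, the heat semigroup
satisfies $2t|\nabla P_tu|^2\le\|u\|_\infty^2$ \cite[Section 4.7]{BGL}. Taking
$t=1/(2\lambda)$ gives $|\nabla u|^2\le\ee\lambda$. The function $u$ equals $1$
at the chosen lift of $x_0$, and vanishes at every lift of $x_1$. Therefore
\[
\diam M\ge(\ee\lambda)^{-1/2}\ge
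\big(\ee\cdot2k\ell\,(2k\ell+2k-2)\big)^{-1/2}=:c_k .
\]
Cheng's inequality $\lambda_j\le2n(n+4)j^2/(\diam M)^2$ \cite{Cheng}, with
$n=2k-1$, gives the eigenvalue bound.
\end{proof}

\subsection{From the first eigenvalue to the tower}

\begin{proof}[Proof of Theorem \ref{th:tower}]
Let $u$ be an eigenfunction with eigenvalue $\lambda=\lambda_1$. Put
$v=|\nabla u|$ and $\kappa=\max\{\lambda,K\}$.

\smallskip
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:quartic}
\int v^4\,\dd\mm\le11\,\kappa\int u^2v^2\,\dd\mm .
\end{equation}
At a point where $v\neq0$, let $h$ be the component of $\nabla^2u$ in the
direction of $\nabla u$, and let $t=\Delta u-h$. Then $|h|\le|\nabla v|$ and
$|\nabla^2u|^2\ge|\nabla v|^2+t^2/(n-1)$. (If $n=1$, then $t=0$ and the terms in
$t$ are omitted.) Since $\langle\nabla f,\nabla u\rangle=-(\lambda u+h)-t$, the
Cauchy--Schwarz inequality and $N\le0$ give
\[
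\frac{\langle\nabla f,\nabla u\rangle^2}{n-N}
\le\frac{(\lambda u+h)^2}{1-N}+\frac{t^2}{n-1}
\le2\lambda^2u^2+2|\nabla v|^2+\frac{t^2}{n-1}.
\]
Bochner's formula and \eqref{eq:RicN} therefore imply
\[
\tfrac12\Delta_fv^2+\lambda v^2
=|\nabla^2u|^2+(\Ric-\nabla^2f)(\nabla u,\nabla u)
\ge-|\nabla v|^2-2\lambda^2u^2-Kv^2 .
\]
Multiplied by $v^2$, this inequality holds on all of $M$. Set
$U=\int v^4\,\dd\mm$ and $I=\int u^2v^2\,\dd\mm$. Integrating, we find
\[
\int v^2|\nabla v|^2\,\dd\mm\le2\kappa U+2\kappa^2I .
\]
Another integration by parts gives
\[
U=\lambda I-2\int uv\,\langle\nabla v,\nabla u\rangle\,\dd\mm
\le\kappa I+2\sqrt{I\,(2\kappa U+2\kappa^2I)} .
\]
So $x=U/(\kappa I)$ satisfies $x\le1+2\sqrt{2x+2}$, which forces $x\le11$.

\smallskip
\textbf{Step 2.} Choice of a scale.\\
Replacing $u$ by $-u$ if necessary, we may assume that \eqref{eq:quartic} holds
with both integrals restricted to $\{u>0\}$. For $s\ge0$ put
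$\mathcal J(s)=\lambda\int_{\{u>s\}}u\,\dd\mm$. This function is bounded and
nonincreasing. It is positive near $0$ and vanishes for large $s$. Test the
eigenvalue equation with $\Psi(u)$, where $\Psi(s)=\int_0^s\psi$, and use
Fubini's theorem. This gives
\begin{equation}\label{eq:coarea}
\int\psi(u)\,v^2\,\dd\mm=\int_0^\infty\psi(s)\,\mathcal J(s)\,\dd s
\end{equation}
for every locally bounded Borel function $\psi$ that vanishes on $(-\infty,0]$.

For $i\in\mathbb Z$, let $a_i=8^i\mathcal J(2^i)$ and
$U_i=\int_{\{2^{i-1}<u\le2^i\}}v^4\,\dd\mm$. Then $0<\sum a_i<\infty$. By Step 1,
\eqref{eq:coarea} and the monotonicity of $\mathcal J$,
\[
\sum_iU_i\le11\kappa\int_0^\infty s^2\mathcal J(s)\,\dd s
\le11\kappa\cdot\tfrac73\sum_ia_i\le26\kappa\sum_ia_i .
\]
Hence $\sum_i\big(U_i/(26\kappa)+a_{i-1}\big)\le2\sum_ia_i$. So there is an index
$i$ with $a_i>0$ and $U_i/(26\kappa)+a_{i-1}\le2a_i$. With $s=2^i$ and
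$J_0=\mathcal J(s)>0$, we obtain
\begin{equation}\label{eq:scale}
J_0\le\mathcal J\le16J_0\ \text{ on }[s/2,s],\qquad U_i\le52\,\kappa s^3J_0 .
\end{equation}

\smallskip
\textbf{Step 3.} Test functions.\\
Divide $(s/2,s]$ into $2(j+1)$ intervals of length $r=s/(4(j+1))$. At least $j+1$
of these intervals $E$ satisfy $\int_{\{u\in E\}}v^4\,\dd\mm\le U_i/(j+1)$. For
each of them, let $\phi$ be the distance function to $\R\setminus E$. By
\eqref{eq:coarea} and \eqref{eq:scale},
\[
\int|\nabla\phi(u)|^2\,\dd\mm\le16J_0r,\qquad
\frac{J_0r^2}4\le\int\phi(u)\,v^2\,\dd\mm
\le\|\phi(u)\|\Big(\frac{U_i}{j+1}\Big)^{1/2}.
\]
The Rayleigh quotient of $\phi(u)$ is therefore at most
\[
\frac{256\,U_i}{J_0r^3(j+1)}\le256\cdot52\cdot64\,(j+1)^2\kappa
\le10^6(j+1)^2\kappa .
\]
These $j+1$ Lipschitz functions are nonzero on pairwise disjoint sets. The
min-max principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
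We first bound $m_1$. In class 3, and whenever alternative (a) of
Theorem~\ref{th:mass} holds, that theorem gives $m_1^2\le54$, because $d\le D$.
In the remaining cases, either $(M,g/4)$ is a Sasaki--Einstein seven-manifold or
$(M,g)$ is a Sasaki--Einstein five-manifold, and $f$ is constant. Then
Theorem~\ref{th:SE} bounds $m_1^2$ by a universal constant.

Since $|\Lambda|=d-1\ge2$, in all cases $m_1^2\le C'|\Lambda|$ with $C'$
universal. Theorem~\ref{th:tower}, applied with $N=2-d$ and $K=|\Lambda|$, gives
\eqref{eq:main}.
\end{proof}

\subsection{Consequences for singular spaces}\label{sec:cons}

Propositions~\ref{prop:id} and~\ref{prop:vanish} are local. So they also apply to
the smooth locus of a compactification with sources. In this subsection $M$ may
be incomplete, and $-\Delta_f$ is the self-adjoint operator defined by the
closure of the Dirichlet form on $C_c^\infty(M)$.

\begin{theorem}\label{th:sing}
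Consider a supersymmetric $\AdS_d$ vacuum with $d\ge q+1$. Assume that
$\mm(M)<\infty$ and that $A$ is nonconstant and bounded above. Assume also that
there are compactly supported Lipschitz functions $0\le\chi_i\le1$ with
$\chi_i\to1$ pointwise and $\int|\nabla\chi_i|^2\,\dd\mm\to0$. Then
$(q-1)(d+q-2)/L^2$ is an eigenvalue of $-\Delta_f$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:vanish}, $y\not\equiv0$. By Lemma~\ref{lem:alg} and
\eqref{eq:grad}, $|y|\le\ee^{qA}$ and $|\dd y|\le(q-1)\ee^{qA}$, so both are
bounded. Hence $\chi_iy\to y$ in $W^{1,2}(\mm)$, and $y$ belongs to the form
domain. Equation \eqref{eq:eig} holds weakly against $C_c^\infty(M)$, and so
against the whole form domain.
\end{proof}

\section{Physical applications}\label{sec:phys}

Inequality \eqref{eq:main} provides an infinite tower of massive gravitons with
masses of order at most $|\Lambda|^{1/2}$. This is the behaviour required by the
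strong AdS distance conjecture \cite{LPV}. It also shows where a smooth
supersymmetric vacuum with scale separation would have to lie.

\begin{corollary}\label{cor:sep}
Consider a sequence of smooth supersymmetric $\AdS_d$ vacua of eleven-dimensional
or type IIB supergravity, with $d\ge4$ and closed internal spaces, along which
$m_1^2/|\Lambda|\to\infty$. Then all but finitely many of them are $\cN=1$
Freund--Rubin vacua on nearly parallel $G_2$-manifolds, or type IIB $\AdS_4$
vacua with $b_1(M)>0$. In particular, no such sequence exists for $d\ge5$, or in
eleven dimensions with $\cN\ge2$.
\end{corollary}

In eleven dimensions the dichotomy behind this statement has no small parameter.
A supersymmetric $\AdS_4$ vacuum with any nonzero internal flux, or any
nonconstant warping, has a graviton with $m^2L^2=10$. So a Freund--Rubin vacuum
with $m_1^2L^2>10$ has no continuous supersymmetric deformation that turns on
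internal flux.

\begin{remark}
A spin-2 field of mass $m$ is dual to an operator whose dimension $\Delta$
satisfies $\Delta(\Delta-d+1)=m^2L^2$. The mode \eqref{eq:yZ} thus corresponds to
\[
\Delta=d+1\quad\text{in eleven dimensions},\qquad
\Delta=d+2\quad\text{in type IIB}.
\]
For example, a four-dimensional superconformal theory dual to a smooth $\AdS_5$
vacuum of these theories has a spin-2 operator of dimension $6$ or $7$, unless
the vacuum is $\AdS_5$ times a Sasaki--Einstein manifold. As a check, in
$\AdS_7\times S^4$ the sphere has radius $L/2$. Its first eigenvalue is $16/L^2$,
which is $2(d+1)/L^2$ for $d=7$.
\end{remark}

\begin{remark}
We do not decide whether the two exceptions in Corollary~\ref{cor:sep} occur. The
first is precisely the class in which scale separation has been proposed, by
lifting massless type IIA orientifolds to eleven dimensions \cite{CJVVW,VH}.
Theorem~\ref{th:mass} shows that a smooth supersymmetric lift with scale
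separation must be unwarped and free of internal flux. Theorem~\ref{th:SE} shows
that it cannot have more than $\cN=1$ supersymmetry.

Our results do not cover Romans mass or orientifold planes, which are used in
\cite{DGKT} and in the $\AdS_3$ vacua of \cite{CFZ}. Nor do they cover the
Casimir energies used in \cite{ABBM}. Finally, the constant in
Theorem~\ref{th:main} is explicit except in the Sasaki--Einstein case, where it
depends on the integer $\ell(k)$ of Theorem~\ref{th:Birkar}.
\end{remark}

\end{document}
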